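\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}
\title{Bulk viscosity and $G$-parity violation in the pion gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the low-temperature bulk viscosity of QCD with unequal up
and down quark masses. The reactions $3\pi\leftrightarrow2\pi$,
forbidden in the isospin limit, replace the accepted growth
$e^{2m_\pi/T}$ by $(m_\pi/T)^{1/2}e^{m_\pi/T}$. The coefficient
depends on a single threshold amplitude, which we calculate at leading
order in Chiral Perturbation Theory. The measured widths of the
$\omega(782)$ give an upper bound that needs no chiral expansion and
is about half the best existing value at $T=30$--$40$ MeV. We also
examine the link with the conformal anomaly and give a closed formula
for three or more degenerate flavors.
\end{abstract}

\maketitle

The bulk viscosity $\zeta$ measures how far the pressure of an
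expanding fluid lags behind its equilibrium value. It vanishes in a
scale-invariant theory, so in the matter formed in heavy ion
collisions it is natural to compare it with the trace anomaly. Karsch,
Kharzeev and Tuchin \cite{KKT} proposed the relation
\begin{equation}\label{kkt}
9\omega_0\zeta=T^5\frac{\partial}{\partial T}\frac{\theta}{T^4}
+16|\epsilon_0| ,
\end{equation}
where $\theta=\epsilon-3P$ is the thermal part of the anomaly,
$\epsilon_0$ is the vacuum energy density and $\omega_0$ is the width
of an assumed spectral peak. The assumption has been questioned
\cite{MS}, and the pion gas is one of the few regimes of QCD in which
both sides can be calculated.

Fern\'andez-Fraile and G\'omez Nicola \cite{FG} did so in unitarized
Chiral Perturbation Theory (ChPT) and found two peaks in $\zeta$ that
match those of the anomaly. They kept elastic collisions only, as did
the later kinetic analysis \cite{DLT}. This suits expansions that are
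too fast for the pion number to relax. The zero-frequency coefficient
in Kubo's formula is instead set by the reactions that change the
particle number \cite{Jeon,DS}. The most complete calculation of it
that we know is that of Lu and Moore \cite{LM}. They evaluated the
$4\pi\leftrightarrow2\pi$ rate at leading chiral order, tabulated
$\zeta(T)$, and found
\begin{equation}\label{lm}
\zeta_{\rm LM}\simeq\frac{16384\sqrt3\,\pi^4}{225}\,
\frac{F^8}{m^5}\,e^{2z},\qquad z\equiv\frac mT\gg1 ,
\end{equation}
with $m$ the pion mass and $F$ the decay constant.

Reactions with an odd number of pions were discarded in \cite{LM} on
grounds of parity. Parity does allow a five-pion amplitude, however.
It is $G$ parity that forbids it, and $G$ parity is broken by
$m_d-m_u$. We show that this small breaking changes the exponent in
(\ref{lm}). We also show that it relaxes the pion number faster than
the rate of \cite{LM} at $T=30$--$50$ MeV. Anomalous
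$3\leftrightarrow2$ reactions are familiar in models of dark pions with
larger flavor groups \cite{SIMP}. To our knowledge, their $G$-violating
counterparts have not been included in the viscosity or the chemical
relaxation \cite{chem} of ordinary pions.

As in \cite{LM}, we consider QCD without electroweak interactions, at
zero chemical potentials. We use ideal-gas thermodynamics and evaluate
Kubo's formula through the linearized Boltzmann equation \cite{Jeon}.
The strong $\pi^\pm$--$\pi^0$ mass splitting is quadratic in $m_d-m_u$
and at most about $0.2$ MeV \cite{GL}. We take $T$ well above it and
treat the pions as degenerate. Numerical values refer to $m=135$ MeV
and $F=93$ MeV.

We begin by bounding $\zeta$ from both sides. With $n_B$ the Bose
distribution and a sum over the three pions, define
\[
\langle a,b\rangle=\sum_\pi\int\!\frac{d^3p}{(2\pi)^3}\,
n_B(1+n_B)\,a\,b .
\]
The variational form of the Boltzmann equation \cite{ADM} is
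\begin{gather}
\zeta=T\sup_\chi\big[\,2\langle X,\chi\rangle
-\langle\chi,C\chi\rangle\,\big],\label{var}\\
X=\frac{p^2-3c_s^2E^2}{3TE},\quad
\langle\chi,C\chi\rangle=\sum_r\int dR_r\,(\Delta\chi)^2 .\nonumber
\end{gather}
Here $c_s^2=dP/d\epsilon$, which ensures $\langle X,E\rangle=0$. The
measure $dR_r$ is the equilibrium rate per unit volume of reaction $r$
in one direction, a reaction and its inverse being counted once.
$\Delta\chi$ is the sum of $\chi$ over the incoming pions minus the sum
over the outgoing ones. Every reaction thus adds a nonnegative term to
$C$.

Taking $\chi$ constant in (\ref{var}) gives
\begin{equation}\label{lower}
\zeta\ge\zeta_0\equiv\frac{TS^2}{W},\qquad
W=\sum_r(\Delta N_r)^2R_r ,
\end{equation}
where $\Delta N_r$ is the change in pion number. An integration by
parts expresses $S$ through the pion density $n$:
\begin{equation}\label{S}
S\equiv\langle X,1\rangle=n-c_s^2\,T\frac{dn}{dT}.
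\end{equation}
The quantity computed in \cite{LM} is $\zeta_0$ with only
$4\leftrightarrow2$ reactions in $W$.

For the upper bound we use a complementary variational argument, in
the spirit of \cite{JSW}. Choose any set $A$ of $3\leftrightarrow2$
collisions that is invariant under rotations and charge conjugation.
Let $R_A$ be its total rate and $C_A$ its part of $C$, so that
$\langle1,C_A1\rangle=R_A$. Put
\[
Y=X-\frac{S}{R_A}\,C_A1 .
\]
Then $\langle Y,1\rangle=\langle Y,E\rangle=0$, and $Y$ is orthogonal
to momentum and charge by symmetry. Hence $Y$ is orthogonal to all zero
modes of the elastic operator $C_{\rm el}$, which relaxes it at the
rate $\gamma\equiv\langle Y,Y\rangle/\langle Y,C_{\rm el}^{-1}Y\rangle$.
Our only assumption on elastic scattering is the usual one for a
dilute gas: $\gamma$ is of the order of the collision frequency
$n\sigma_{\rm el}v$, up to powers of $z$.

Since $C\ge C_A+C_{\rm el}$, the bracket in (\ref{var}) is at most
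\[
\Big[\frac{2S}{R_A}\langle1,C_A\chi\rangle
-\langle\chi,C_A\chi\rangle\Big]
+\big[2\langle Y,\chi\rangle-\langle\chi,C_{\rm el}\chi\rangle\big].
\]
Completing both squares bounds this by
$S^2/R_A+\langle Y,Y\rangle/\gamma$. Now let $\nu(p)$ be the frequency
with which a pion of momentum $p$ takes part in the collisions $A$, on
either side, normalized to $n_B(1+n_B)$. Let $\bar\nu$ be its
supremum. We have $|C_A1|\le\nu$, and $\langle1,\nu\rangle=5R_A$
because five pions take part in each collision. Therefore
$\langle C_A1,C_A1\rangle\le5\bar\nu R_A$, and
\begin{equation}\label{upper}
\zeta\le\frac{TS^2}{R_A}\Big(1+\frac{10\bar\nu}{\gamma}\Big)
+\frac{2T\langle X,X\rangle}{\gamma}.
\end{equation}
This bound requires no knowledge of the inelastic reactions outside
$A$.

We next find the total $3\leftrightarrow2$ rate $R_3$ for $z\gg1$. By
Lorentz invariance and parity, any five-pion amplitude has the form
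\begin{equation}\label{amp}
\mathcal M=\mathcal E\,\mathcal F(s_{ij}),\qquad
\mathcal E=\varepsilon_{\mu\nu\rho\sigma}\,
p_1^\mu p_2^\nu p_3^\rho p_4^\sigma ,
\end{equation}
with all momenta outgoing and $s_{ij}=(p_i+p_j)^2$. There are no
one-pion poles, since no three-pion vertex exists. We take $\mathcal F$
to be continuous at the three-pion threshold and polynomially bounded.

Momentum conservation makes $\mathcal E$ antisymmetric in all five
momenta. Bose symmetry then makes $\mathcal F$ odd under the exchange
of identical pions. At threshold the invariants are $9m^2$ for the
two-pion side, $4m^2$ for any pair on the three-pion side, and $-m^2$
for any mixed pair. They are unchanged by permutations within either
side, so $\mathcal F$ vanishes there whenever one side contains two
identical pions. Only one channel survives,
\[
\pi^+\pi^-\pi^0\leftrightarrow\pi^+\pi^- .
\]
We call its threshold value $\mathcal F_0$ and calculate it below.

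In the center-of-mass frame,
$|\mathcal E|=\sqrt s\,|(\bm q_1\times\bm q_2)\cdot\bm k|$, where
$\bm q_a$ are the momenta of the three pions and $\pm\bm k$ those of
the two. For $z\gg1$ we may set $s=9m^2$ and $k^2=5m^2/4$. The
$\bm q_a$ are Gaussian, with covariance
$mT(\delta_{ab}-\frac13)$ in each Cartesian direction. The mean of
$|\bm q_1\times\bm q_2|^2$ is thus $6(mT)^2(\frac49-\frac19)=2m^2T^2$.
Averaging also over the direction of $\bm k$,
\[
\overline{\mathcal E^2}=9m^2\cdot2m^2T^2\cdot\frac{5m^2}{12}
=\frac{15}{2}\,m^6T^2 .
\]
Each slow pion supplies a factor $n_1/2m$, with
$n_1=(mT/2\pi)^{3/2}e^{-z}$, and the two-body phase space is
$\sqrt5/24\pi$. Hence
\begin{equation}\label{R3}
R_3\simeq\frac{5\sqrt5}{128\pi}\,|\mathcal F_0|^2\,m^3T^2n_1^3 .
\end{equation}

If $\mathcal F_0\ne0$, the two bounds meet as $z\to\infty$. To see
this, write $O^*$ for an order up to powers of $z$. Every other
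number-changing reaction needs an energy of at least $4m$, so
$W=R_3[1+O^*(e^{-z})]$. In (\ref{upper}), take for $A$ the
$3\leftrightarrow2$ collisions whose total energy in the rest frame of
the gas is below $19m/6$. Then $R_A=R_3[1+O^*(e^{-z/6})]$. The
four-momenta on the two-pion side obey
\[
(k_1+2k_2)^2=m^2+2s\ge19m^2 ,
\]
so that $E_1+2E_2\ge\sqrt{19}\,m$ and
$E_2\ge(\sqrt{19}-19/6)m>7m/6$. A pion can therefore enter $A$ only by
meeting one partner of energy above $7m/6$, or two partners. This gives
$\bar\nu=O^*(e^{-7z/6})$ and $\bar\nu/\gamma=O^*(e^{-z/6})$. The last
term of (\ref{upper}) is $O^*(1)$, because
$\langle X,X\rangle=O(n)$.

Finally, $c_s^2=1/z-1/(2z^2)+O(z^{-3})$ and
$T\,dn/dT=n[z+\frac32+O(z^{-1})]$, so (\ref{S}) gives
$S\simeq-3n_1/z$. Both bounds thus equal
$(TS^2/R_3)[1+O^*(e^{-z/6})]$, and we arrive at our first result:
\begin{equation}\label{law}
\boxed{\;\zeta\simeq1152\,\pi\Big(\frac{2\pi}{5}\Big)^{3/2}
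\frac{\sqrt z\;e^{z}}{m^7|\mathcal F_0|^2}\;}
\qquad(z\to\infty).
\end{equation}
The exponent is half that of (\ref{lm}), so the isospin limit and the
low-temperature limit do not commute. No chiral expansion has been
made so far.

We now calculate $\mathcal F_0$ in three-flavor ChPT, to first order in
$\delta=(m_d-m_u)/(m_s-\hat m)$, where $\hat m=(m_u+m_d)/2$. Label the
pions $\pi^+(p_1)\pi^-(p_2)\pi^+(p_3)\pi^-(p_4)\pi^0(p_5)$. Because of
$\pi^0$--$\eta$ mixing \cite{GL}, the $\pi^0$ has the flavor matrix
$\lambda_3+\frac{\sqrt3}{4}\delta\,\lambda_8
={\rm diag}(a_u,a_d,a_s)$, with $a_{u,d}=\pm1+\delta/4$. The
Wess--Zumino--Witten (WZW) vertex \cite{WZW},
\begin{equation}\label{wzw}
\mathcal L=\frac{N_c\,\varepsilon^{\mu\nu\rho\sigma}}{240\pi^2F^5}\,
{\rm Tr}\,\phi\,\partial_\mu\phi\,\partial_\nu\phi\,
\partial_\rho\phi\,\partial_\sigma\phi ,
\end{equation}
with $\phi=\lambda_a\phi_a$, can only give a constant $\mathcal F$,
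which Bose symmetry excludes. The amplitude therefore starts at
$\mathcal O(p^6)$. For the same reason, tadpoles and counterterms with
a quark mass insertion drop out at that order. What remains is the
six-derivative counterterm $C_{12}^W$ \cite{BGT} and the loops that join
(\ref{wzw}) to a four-meson vertex.

The vertex (\ref{wzw}) is antisymmetric in five flavor indices, while
pions and $\eta$ supply only four. The loop must therefore contain a
kaon pair, and the three pions at the WZW vertex must be
$\pi^+\pi^-\pi^0$. In terms of matrix units $e_{ij}$, the
antisymmetrized product of $e_{12},e_{21},e_{13},e_{31}$ is
$2e_{11}-e_{22}-e_{33}$. The $K^+K^-$ loop is thus proportional to
$2a_u-a_d-a_s=3a_u$. Exchanging $u$ and $d$ gives the $K^0\bar K^0$
loop, with weight $3a_d$ and the momenta permuted by $(12)(34)$. The
counterterm is $SU(3)$ symmetric and vanishes for $\lambda_3$ by $G$
parity, so it is proportional to $a_u+a_d$.

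The momentum dependence of these graphs is known. Guo, Kubis and Wirzba
computed them for $\eta_8\to2(\pi^+\pi^-)$, which is the case
$a_u=a_d=1/\sqrt3$ with equal kaon masses [Eq.~(7) of \cite{GKW}]. Their
amplitude is invariant under $(12)(34)$. Attaching our flavor weights
and setting $N_c=3$, we get
\begin{align}
\mathcal F&=H(s_{12})+H(s_{34})-H(s_{14})-H(s_{23}),\label{F}\\
H(s)&=a_u\,h(s,M_{K^+})+a_d\,h(s,M_{K^0}),\nonumber\\
h(s,M)&=\frac{(s-4M^2)\bar J(s)}{16\pi^2F^7}
-\frac{8C_{12}^{Wr}(\mu)\,s}{F^5}\nonumber\\
&\quad-\frac{s}{256\pi^4F^7}
\Big(\ln\frac{M^2}{\mu^2}+\frac13\Big).\nonumber
\end{align}
Here $\bar J(s)=s/(96\pi^2M^2)+O(s^2)$ is the subtracted two-point loop
function for mass $M$. The complete leading-order threshold amplitude
is $\mathcal F_0=H(9m^2)+H(4m^2)-2H(-m^2)$.

This simplifies for $m^2\ll M_K^2$. Then $h\simeq sL(M)/(256\pi^4F^7)$,
with the scale-independent combination
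\[
L(M)=-2048\pi^4F^2C_{12}^{Wr}(\mu)-1-\ln\frac{M^2}{\mu^2}.
\]
Using $a_u+a_d=\delta/2$ and $\ln(M_{K^0}^2/M_{K^+}^2)\simeq\delta$,
\begin{equation}\label{F0}
\mathcal F_0\simeq\frac{15\,m^2\,[L(M_K)+2]}{512\pi^4F^7}\;
\frac{m_d-m_u}{m_s-\hat m}.
\end{equation}
The term $L$ comes from mixing and the term $2$ from the kaon mass
difference. For small enough $m_s$ the chiral logarithm makes
(\ref{F0}) nonzero whatever the counterterm.

At the physical point, vector meson saturation gives
$L(M_K)\approx6.6$ \cite{GKW}, so the two terms add. With
$\delta\approx0.027$ we estimate $\mathcal F_0\approx21$ GeV$^{-5}$,
and (\ref{law}) falls below (\ref{lm}) for $T\lesssim8$ MeV. Higher
orders, notably $\rho$--$\omega$ mixing, may change $\mathcal F_0$
substantially. The crossover depends on it only logarithmically: a
tenfold larger amplitude would move it to 11 MeV.

At higher temperatures one might expect the odd reactions to become
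negligible. They do not, because the same channel contains the
$\omega(782)$. Dropping Bose enhancement can only lower a rate, so the
standard thermal average \cite{GG} gives
\[
R_3\ge\frac{T}{32\pi^4}\int\! ds\,\sqrt s\,(s-4m^2)\,\sigma(s)\,
K_1(\sqrt s/T),
\]
where $\sigma$ is the cross section for
$\pi^+\pi^-\to\pi^+\pi^-\pi^0$. Near the resonance, with
$4k^2=s-4m^2$,
\[
\sigma=\frac{3\pi}{k^2}\,
\frac{\Gamma_\omega^2B_{2\pi}B_{3\pi}}
{(\sqrt s-M_\omega)^2+\Gamma_\omega^2/4}.
\]
In the narrow-width approximation this peak contributes
\begin{equation}\label{Rom}
R_\omega=\frac{3M_\omega^2T}{2\pi^2}\,K_1(M_\omega/T)\,
\Gamma_\omega B_{2\pi}B_{3\pi}.
\end{equation}
All other terms in $W$ are nonnegative, which yields our second result:
\begin{equation}\label{bound}
\boxed{\;\zeta_0\le\zeta_\omega\equiv
\frac{2\pi^2S^2}
{3M_\omega^2\,\Gamma_\omega B_{2\pi}B_{3\pi}\,K_1(M_\omega/T)}\;}
\end{equation}
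Every input is measured: $M_\omega=782.66$ MeV,
$\Gamma_\omega=8.68$ MeV, $B_{2\pi}=1.53\%$ and $B_{3\pi}=89.2\%$
\cite{PDG}.

Taking the peak as the set $A$ in (\ref{upper}) extends the bound from
$\zeta_0$ to $\zeta$, up to two corrections whose size we only
estimate. Averaged over the charge and thermal motion of the partner,
the resonant cross section is at most about $0.02$ mb, whereas
$\sigma_{\rm el}$ is a few mb. So $10\bar\nu/\gamma$ should be a few
percent. The last term of (\ref{upper}) is of order
$T/(\sigma_{\rm el}v)\lesssim10^{-2}$ GeV$^3$.

\begin{table}
\caption{The bound $\zeta_\omega$, the leading-order values
$\zeta_{\rm LM}$ from Table I of \cite{LM}, and the combination
$\zeta_{\rm sum}=(\zeta_{\rm LM}^{-1}+\zeta_\omega^{-1})^{-1}$. The
units are MeV for $T$, MeV$^3$ for $S$, MeV$^4$ for $R_\omega$ and
GeV$^3$ for the viscosities.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
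$T$&$-S$&$R_\omega$&$\zeta_\omega$&$\zeta_{\rm LM}$&$\zeta_{\rm sum}$\\
\hline
20&3.58&$4.51\cdot10^{-13}$&$5.7\cdot10^5$&$2.1\cdot10^5$&$1.5\cdot10^5$\\
30&80.0&$3.85\cdot10^{-7}$&500&930&320\\
40&435&$4.05\cdot10^{-4}$&19&39&13\\
50&1296&$2.85\cdot10^{-2}$&2.9&4.1&1.7\\
60&2822&$0.510$&0.94&0.70&0.40
\end{tabular}
\end{ruledtabular}
\end{table}

Table \ref{tab} evaluates (\ref{bound}). We obtain $S$ from (\ref{S}),
with $c_s^2=P'/(TP'')$ and the rapidly convergent series
\[
n=\frac{3m^2T}{2\pi^2}\sum_{j\ge1}\frac{K_2(jz)}{j},\quad
P=\frac{3m^2T^2}{2\pi^2}\sum_{j\ge1}\frac{K_2(jz)}{j^2}.
\]
At 30 and 40 MeV the values of \cite{LM} exceed the upper bound by a
factor of about two. This is well beyond its uncertainty, which we put
at 25\%. That figure covers the 8\% error on $B_{2\pi}$ and the
finite-width corrections, of relative order $\Gamma_\omega/\Gamma_\rho$
and $\Gamma_\omega/2\pi T$. The measured $\omega\to\pi\pi$ amplitude
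includes a one-photon part, which is smaller than the quark mass part
and opposite in sign \cite{Urech}. Removing it, or removing
$\omega\to\pi^0\gamma$ from the total width, would tighten the bound.

Even and odd reactions do not interfere, so their rates add. The last
column shows that the $\omega$ then lowers the viscosity by a factor of
three at 30--40 MeV, and by at least 1.4 throughout the table. This
column is an estimate, since it inherits the unknown chiral corrections
to the $4\leftrightarrow2$ rate. The bound (\ref{bound}) is unaffected
by them. Nor can heavier resonances spoil it, as long as pions dominate
the thermodynamics, because they only increase $W$.

These results also delimit the role of the conformal anomaly. In the
dilute limit $P=nT$ and $T\,dn/dT=\epsilon/T$, so
$TS=P-c_s^2\epsilon$. Inserting $P=(\epsilon-\theta)/3$ in
(\ref{lower}) gives
\begin{equation}\label{anom}
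\zeta_0=\frac{1}{9TW}
\Big(\theta-\epsilon\,\frac{d\theta}{d\epsilon}\Big)^2 .
\end{equation}
The anomaly fixes the numerator completely, but it carries no
information on $W$. Indeed, the right-hand side of (\ref{kkt}) changes
only at order $(m_d-m_u)^2$, whereas $\zeta$ changes by a factor that
grows exponentially with $z$. To reconcile (\ref{kkt}) with
(\ref{law}), one would need
$\omega_0\propto(m_d-m_u)^2z^{-1/2}e^{-z}$ rather than a hadronic scale.

The chemical relaxation time is a susceptibility divided by $W$
\cite{DS}, so it is shortened by the same factors as $\zeta_0$. For
expansions faster than this time, the relevant coefficient is still the
elastic one studied in \cite{FG,DLT}. Our analysis does not reach the
peak found in \cite{FG} near the transition.

With $N_f\ge3$ degenerate flavors, (\ref{wzw}) contributes at tree level
and no symmetry breaking is needed. One has
$|\mathcal F|=N_c|t_{a_1\dots a_5}|/(240\pi^2F^5)$, where
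$t_{a_1\dots a_5}$ is the signed sum of
${\rm Tr}\,\lambda_{a_1}\!\cdots\lambda_{a_5}$ over the $5!$ orderings.
The flavor singlet drops out of $t$, so the $U(N_f)$ completeness
relation applies. It shows that $\sum|t|^2$ is an odd polynomial of
degree five in $N_f$, with leading coefficient $2^5\cdot5\cdot5!$. This
polynomial vanishes at $N_f=1$ and $2$, which fixes it:
\[
\sum|t|^2=19200\,N_f(N_f^2-1)(N_f^2-4).
\]
Replacing $|\mathcal F_0|^2$ in (\ref{R3}) by
$\sum|\mathcal F|^2/(3!\,2!)$ reproduces the dark pion rate of
\cite{SIMP}, including the extra factor $1/3$ noted in \cite{CNP}. This
checks our phase space integral. With $S\simeq-(N_f^2-1)n_1/z$, the
argument that led to (\ref{law}) now gives, at leading chiral order,
\begin{equation}\label{nf}
\zeta\simeq4608\,\pi^5\Big(\frac{2\pi}{5}\Big)^{3/2}
\frac{(N_f^2-1)\,F^{10}\sqrt z\;e^z}{N_c^2N_f(N_f^2-4)\,m^7}.
\end{equation}
No constants other than $m$ and $F$ appear. Since $F^2\propto N_c$, this
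expression scales as $N_c^3$, one power below (\ref{lm}).

In conclusion, the law $\zeta\propto e^{2m/T}$ relies on exact $G$
parity. For $m_u\ne m_d$ it gives way to (\ref{law}), whose coefficient
is fixed at leading chiral order by (\ref{F}). For three or more
degenerate flavors it gives way to (\ref{nf}). At physical quark masses
the effect extends to tens of MeV, where the decay
$\omega\to\pi^+\pi^-$ alone keeps the bulk viscosity below its
leading-order isospin-symmetric value.

\begin{thebibliography}{99}
\bibitem{KKT} F.~Karsch, D.~Kharzeev and K.~Tuchin, Phys. Lett. B
{\bf 663}, 217 (2008).
\bibitem{MS} G.~D.~Moore and O.~Saremi, JHEP {\bf 09}, 015 (2008).
\bibitem{FG} D.~Fern\'andez-Fraile and A.~G\'omez Nicola, Phys. Rev.
Lett. {\bf 102}, 121601 (2009), arXiv:0809.4663.
\bibitem{DLT} A.~Dobado, F.~J.~Llanes-Estrada and J.~M.~Torres-Rincon,
Phys. Lett. B {\bf 702}, 43 (2011), arXiv:1103.0735.
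\bibitem{Jeon} S.~Jeon, Phys. Rev. D {\bf 52}, 3591 (1995); S.~Jeon and
L.~G.~Yaffe, Phys. Rev. D {\bf 53}, 5799 (1996).
\bibitem{DS} K.~Dusling and T.~Sch\"afer, Phys. Rev. C {\bf 85}, 044909
(2012), arXiv:1109.5181.
\bibitem{LM} E.~Lu and G.~D.~Moore, Phys. Rev. C {\bf 83}, 044901
(2011), arXiv:1102.0017.
\bibitem{SIMP} Y.~Hochberg, E.~Kuflik, H.~Murayama, T.~Volansky and
J.~G.~Wacker, Phys. Rev. Lett. {\bf 115}, 021301 (2015),
arXiv:1411.3727.
\bibitem{chem} J.~L.~Goity, Phys. Lett. B {\bf 319}, 401 (1993);
C.~Song and V.~Koch, Phys. Rev. C {\bf 55}, 3026 (1997).
\bibitem{GL} J.~Gasser and H.~Leutwyler, Nucl. Phys. B {\bf 250}, 465
(1985).
\bibitem{ADM} P.~Arnold, C.~Dogan and G.~D.~Moore, Phys. Rev. D
{\bf 74}, 085021 (2006).
\bibitem{JSW} H.~H.~Jensen, H.~Smith and J.~W.~Wilkins, Phys. Rev.
{\bf 185}, 323 (1969).
\bibitem{WZW} J.~Wess and B.~Zumino, Phys. Lett. B {\bf 37}, 95 (1971);
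E.~Witten, Nucl. Phys. B {\bf 223}, 422 (1983).
\bibitem{BGT} J.~Bijnens, L.~Girlanda and P.~Talavera, Eur. Phys. J. C
{\bf 23}, 539 (2002).
\bibitem{GKW} F.-K.~Guo, B.~Kubis and A.~Wirzba, Phys. Rev. D {\bf 85},
014014 (2012), arXiv:1111.5949.
\bibitem{GG} P.~Gondolo and G.~Gelmini, Nucl. Phys. B {\bf 360}, 145
(1991).
\bibitem{PDG} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D
{\bf 110}, 030001 (2024).
\bibitem{Urech} R.~Urech, Phys. Lett. B {\bf 355}, 308 (1995),
arXiv:hep-ph/9504238.
\bibitem{CNP} X.~Chu, M.~Nikolic and J.~Pradler, arXiv:2401.12283.
\end{thebibliography}

\end{document}
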